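# Sharp trace formulas for Schrödinger operators in three dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $D(k)$ be the modified Fredholm determinant of $-\Delta+V$ on $\mathbb R^3$, with $V$ real. We find necessary and sufficient conditions for the trace formulas of Buslaev and of Isozaki–Korotyaev, at every order. The $m$-th formula for $\log|D|$ holds exactly when $V\in H^m$. For such $V$, the $m$-th formula for $\arg D$ holds exactly when $V$ satisfies a Besov condition of order $m+\frac12$. No pointwise decay and no spectral assumption at zero energy are needed. For every $s>-\frac12$ we also show that $V\in H^s$ if and only if $t^{2s}\log|D(t)|$ is integrable at infinity.

## 1. Introduction

Let $H_0=-\Delta$ on $\mathbb R^3$ and $R_0=(H_0-k^2)^{-1}$ for $\operatorname{Im}k>0$. Put
$$D(k)=\det{}_2(1+VR_0).$$
Denote the negative eigenvalues of $H_0+V$, with multiplicity, by $-\kappa_j^2$, where $\kappa_j>0$. Set
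$$\beta_n=\frac2{n+1}\sum_j\kappa_j^{n+1}.$$
The trace formulas relate $D$ and the $\beta_n$ to real numbers $\alpha_l$, defined for $V\in H^l$ in (6.2). The first two are
$$\alpha_0=\frac1{16\pi}\int V^2,\qquad \alpha_1=\frac1{192\pi}\int\big(|\nabla V|^2+2V^3\big).$$
These constants agree with [K]; the powers of $\pi$ in the introduction of [IK] are misprinted.

### Known results

Isozaki and Korotyaev [IK, Theorem 1.1] assume
$$V\in C^2,\qquad |\partial^aV(x)|\le C(1+|x|)^{-3-\epsilon}\quad(|a|\le2),\qquad D(0)\ne0.\tag{C}$$
They prove that $\log D=-i\alpha_0k^{-1}-i\alpha_1k^{-3}+O(k^{-4})$. They deduce formulas (1.1) and (1.2) below for $m=0,1$, and formula (1.6). The formulas for $\arg D$ go back to Buslaev [B].

Yafaev [Y] proves trace identities of all orders, in any dimension $d$, for smooth potentials decaying faster than $|x|^{-d}$.

Korotyaev [K] treats complex $V\in L^{3/2}\cap L^2$. For this class he shows that $\log|D|$ is in $L^p$ near infinity for $p>2$. He proves a lowest order trace formula with $\det_4$ in place of $D$, containing an additional singular measure. His higher formulas assume $|\partial^aV|\le C(1+|x|)^{-3-\epsilon-|a|}$ for sufficiently many derivatives.

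On the half-line, sharp results are due to Belov–Rybkin [BR] and Killip–Simon [KS]. In higher dimensions, Smith–Zworski [SZ] and Smith [Sm] characterize $V\in H^m$ through the heat and wave traces, for integer $m$ and bounded, compactly supported $V$.

### New results

Throughout, $V$ is a **real** element of $H^{-1/2}(\mathbb R^3)$. This is exactly the class for which $(H_0+1)^{-1/2}V(H_0+1)^{-1/2}$ is Hilbert–Schmidt. It contains $L^2$, $L^{3/2}$ and the Rollnik class.

Let $\Omega=\{k:\operatorname{Re}k>0,\ \operatorname{Im}k>0\}$, and let $L=\log D$ be the branch on $\Omega$ that tends to $0$ along rays. We show in Section 4 that
$$L(t)=\lim_{\theta\downarrow0}L(te^{i\theta})=\log|D(t)|+i\arg D(t)$$
exists for almost every $t>0$ and is locally integrable on $(0,\infty)$. We write $\hat V$ for the unitary Fourier transform.

**Theorem 1 (trace formulas).** *Let $m\ge0$ be an integer.*

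*(a) If $V\in H^m$, then*
$$\frac2\pi\int_0^\infty t^{2m}\log|D(t)|\,dt=(-1)^m\beta_{2m}-\alpha_m,\tag{1.1}$$
*with absolute convergence at infinity. If $V\notin H^m$, the integral over $[1,R]$ tends to $-\infty$ as $R\to\infty$.*

*(b) Let $V\in H^m$. The formula*
$$\frac2\pi\int_0^\infty t^{2m+1}\Big[\arg D(t)+\sum_{l=0}^m\frac{\alpha_l}{t^{2l+1}}\Big]dt=(-1)^m\beta_{2m+1}\tag{1.2}$$
*holds, as an improper integral, if and only if*
$$\int_{T<|\xi|<2T}|\hat V(\xi)|^2d\xi=o(T^{-2m-1})\qquad(T\to\infty).\tag{1.3}$$
*If $V\in H^{m+1/2}$, it holds with absolute convergence at infinity.*

*At $t=0$, for $V\in H^m$, both integrals converge absolutely if $m\ge1$, or if*
$$\int_{|\xi|<1}|\xi|^{-1/2}|\hat V(\xi)|^2d\xi<\infty.\tag{1.4}$$
*If $m=0$ and (1.4) fails, the integral in (1.1) means*
$$\lim_{T\downarrow0}\frac1{\log2}\int_T^{2T}\Big(\int_r^\infty\log|D(t)|\,dt\Big)\frac{dr}r.$$

Condition (1.4) holds for $V\in L^{12/7}$, by Sobolev embedding. We do not know whether absolute convergence at $0$ holds for every $V\in L^2$.

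Thus the first four formulas of [IK] hold for $V$ in $H^{1/2}$, $H^{3/2}$, $L^2$ and $H^1$, respectively. For the Yukawa potential and the spherical square well, the integral in (1.3) is comparable to $T^{-1}$. For these potentials and $m=0$, formula (1.1) is true and (1.2) is false.

Define
$$\sigma(T)=\int_{|\xi|>T}\frac{|\hat V|^2}{|\xi|}\,d\xi,\qquad \varepsilon_T=\varepsilon_T(V)=\Big(\int\frac{|\hat V|^2}{|\xi|+T}\,d\xi\Big)^{1/2}.$$

**Theorem 2 (regularity).** *Let $s>-\frac12$. If $V\in H^s$, then $t^{2s}\log|D(t)|\in L^1(1,\infty)$. If $V\notin H^s$, then as $R\to\infty$,*
$$\int_1^Rt^{2s}\log|D(t)|\,dt\sim-\frac1{16}\int_1^Rt^{2s}\sigma(2t)\,dt\longrightarrow-\infty.$$

For a function $f$ on $\Omega$, put
$$f^*(r)=\sup_{0<\theta<\pi/2}|f(re^{i\theta})|,\qquad [f]_T=\frac1T\int_T^{2T}f^*(r)\,dr.$$
For $V\in H^m$, put $\eta(x)=\min(x^{2m+1},x^{2m+3})$ and
$$E_m(k)=L(k)+i\sum_{l=0}^m\frac{\alpha_l}{k^{2l+1}},\qquad \omega_m(T)=\int\frac{|\hat V|^2}{|\xi|}\,\eta\Big(\frac{|\xi|}T\Big)d\xi.$$
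For large $|k|$, the function $E_m$ extends to the upper half-plane by $E_m(-\bar k)=\overline{E_m(k)}$.

**Theorem 3 (two-sided remainder estimate).** *Let $V\in H^m$. There are $c,C>0$ such that, for large $T$,*
$$c\,\omega_m(T)-CT^{-2m-3}\le\frac1T\int_T^{2T}|E_m(i\tau)|\,d\tau\le[E_m]_T\le C\omega_m(T).\tag{1.5}$$
*If also $V\in L^1$, then $|E_m(k)|\le C\omega_m(|k|)\log^3|k|$ for large $|k|$, uniformly in $0\le\arg k\le\pi$.*

For $V\in L^1\cap H^2$, and in particular under (C), this improves the remainder $O(k^{-4})$ of [IK] to $O(|k|^{-5}\log^3|k|)$.

**Theorem 4 (negative order).** *Let $V$ be in the Rollnik class, that is, $\iint|V(x)V(y)||x-y|^{-2}dx\,dy<\infty$. Suppose that $D(0)\neq0$ and $\iint|V(x)V(y)||x-y|^{-1}dx\,dy<\infty$. Then $\phi=\arg D$ has a right derivative at $0$, and*
$$\frac2\pi\int_0^\infty\frac{\log|D(t)/D(0)|}{t^2}\,dt=2\sum_j\kappa_j^{-1}-\phi'(+0),\tag{1.6}$$
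*with absolute convergence. For Rollnik $V\ge0$, the condition $\iint V(x)V(y)|x-y|^{-1}dx\,dy<\infty$ is also necessary for absolute convergence.*

The integral conditions hold if $|V|\le C(1+|x|)^{-5/2-\epsilon}$, with no smoothness. For integrable $V$ the scattering phase is $\phi(t)+\frac t{4\pi}\int V$. So (1.6) is the fifth formula of [IK], with the sign of the eigenvalue sum corrected.

### Method

The real part of the quadratic term of $L(t)$ is exactly $-\sigma(2t)/16$. In the term of degree $n$, the real part vanishes unless *two* factors of $V$ have frequency larger than $t/n$. With suitable multilinear bounds, this makes the quadratic term dominate on the real axis, in the mean. The idea of comparing a perturbation determinant with its quadratic term is familiar in one dimension; see [KVZ].

We use standard facts on the Schatten classes $\mathfrak S_p$ and determinants [Si], and on Hardy spaces [G]. We also use two published inequalities. The first is the Lieb–Thirring inequality $\sum\kappa_j\le C\int V^2$ [LT], which makes every $\beta_n$, $n\ge0$, finite for $V\in L^2$. The second is due to Frank and Sabin [FS, Theorem 12, with $N=3$, $q=2$]:
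$$\|W_1R_0W_2\|_{\mathfrak S_4}\le C|k|^{-1/2}\|W_1\|_{L^4}\|W_2\|_{L^4},\qquad \operatorname{Im}k>0.\tag{1.7}$$

In Sections 2–5, $C$ denotes an absolute constant, and subscripts indicate further dependence.

## 2. The determinant

**Lemma 5.** *For $k=Te^{i\theta}$ with $0<\theta\le\pi/2$,*
$$\big\||R_0|^{1/2}V|R_0|^{1/2}\big\|_{\mathfrak S_2}^2\le C\min\big\{\theta^{-1}\varepsilon_T^2,\ \log^2(4/\theta)\,\sigma(0)\big\}.$$

*Proof.* The substitution $V\mapsto T^{-2}V(\cdot/T)$ turns $\varepsilon_T$ into $\varepsilon_1$ and preserves $\sigma(0)$. So assume $T=1$. The left side equals $(2\pi)^{-3}\int|\hat V|^2J\,d\xi$. In bipolar coordinates,
$$J(\xi)=\int\frac{dp}{|p^2-k^2|\,|(p-\xi)^2-k^2|}=\frac{2\pi}{|\xi|}\iint_{|u-v|\le|\xi|\le u+v}w(u)w(v)\,du\,dv,$$
where
$$w(u)=\frac u{|u^2-k^2|}\le\frac C{1+u}+\frac{C\,\mathbf 1_{u\le2}}{|u-1|+\theta}.$$
The integral of $(uv)^{-1}$ over the indicated region is the constant $\pi^2/2$. When $u\le2$, the variable $v$ ranges over an interval of length at most $4$. Hence $J\le C|\xi|^{-1}\log^2(4/\theta)$. By Cauchy–Schwarz we also have $J\le4\pi\int w^2\le C/\theta$. These two bounds give the lemma. ∎

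For $k=iT$, the integral defining $J$ equals
$$\frac{2\pi^2}{|\xi|}\arctan\frac{|\xi|}{2T}\asymp\frac1{|\xi|+T}.\tag{2.1}$$
This proves the characterization of $H^{-1/2}$ stated in the introduction.

In particular, $V:H^1\to H^{-1}$ is compact. The form sum $H_0+V$ is therefore self-adjoint and bounded below, with essential spectrum $[0,\infty)$. The operator $K(k)=VR_0$ on $H^{-1}$ is analytic in $k$. It is similar to $|R_0|^{1/2}V|R_0|^{1/2}U$ on $L^2$, where $U=R_0|R_0|^{-1}$ is unitary. If $\mu_j(k)$ are its nonzero eigenvalues, then $D=\prod(1+\mu_j)e^{-\mu_j}$.

For Rollnik $V$, write $V^{1/2}=|V|^{1/2}\operatorname{sgn}V$. The operator $Q(k)=|V|^{1/2}R_0V^{1/2}$ has the same nonzero eigenvalues as $K(k)$, so $D$ is the determinant of [IK]. In this case $D$ is bounded and continuous on the closed upper half-plane.

For $k\in\Omega$, **no $\mu_j(k)$ is real**. To see this, pair $Vu=\mu(H_0-k^2)u$ with $u$ and take imaginary parts. Thus, with the principal logarithm,
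$$L(k)=\sum_j\big(\operatorname{Log}(1+\mu_j)-\mu_j\big)=-\int_0^1g\operatorname{Tr}\big[K^2(1+gK)^{-1}\big]dg\tag{2.2}$$
is an analytic logarithm of $D$ on $\Omega$. It tends to $0$ along rays by Lemma 5.

The zeros of $D$ in the upper half-plane are the points $i\kappa_j$, with the right multiplicities. Indeed, $K(i\tau)$ is similar to a self-adjoint analytic family. An eigenvalue branch passing through $-1$ has derivative $2\tau\|u\|^2/(\|\nabla u\|^2+\tau^2\|u\|^2)>0$ there.

The function $D(i\tau)$ is real and tends to $1$. As $k$ descends the right side of the imaginary axis, $\arg D$ drops by $\pi$ at each zero, counted with multiplicity. So, away from the zeros,
$$\operatorname{Im}L(i\tau)=-\pi N(\tau),\qquad N(\tau)=\#\{j:\kappa_j>\tau\}.\tag{2.3}$$

For real $V_1,\dots,V_n\in H^{-1/2}$ and $n\ge2$, put
$$\mathcal T_n(V_1,\dots,V_n;k)=\operatorname{Tr}(V_1R_0\cdots V_nR_0),\qquad \mathcal T_n(k)=\operatorname{Tr}K(k)^n.$$
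The next lemma extends the consequences of (1.7) to potentials in $H^{-1/2}$.

**Lemma 6.** *For $k\in\Omega$ and $n\ge4$,*
$$\sum_j|\mu_j(k)|^4\le C\varepsilon_{|k|}^4,\qquad |\mathcal T_n(V_1,\dots,V_n;k)|\le C^n\prod_{j=1}^n\varepsilon_{|k|}(V_j).$$

*Proof.* By scaling and homogeneity, assume that $|k|=1$ and that every potential has $\varepsilon_1=1$. Let $\Lambda=(H_0+1)^{-1/2}$ and $P=\chi(-i\nabla)$, where $\chi\in C_c^\infty$ is real, even, and equal to $1$ for $|p|\le2$. Then
$$R_0=PR_0P+\Lambda\Xi\Lambda,\qquad \Xi=(1-P^2)(H_0+1)R_0,\qquad\|\Xi\|\le C.\tag{2.4}$$

We attach a weight to $V$. Put $\psi(x)=(1+|x|^2)^{-2}$ and $v(x)=\|\psi(\cdot-x)V\|_{H^{-1}}$. The function $v$ is positive, continuous and bounded. Plancherel's theorem in $x$ gives
$$\int v^2dx=\iint\frac{|\hat\psi(p)|^2|\hat V(\xi-p)|^2}{1+|\xi|^2}\,dp\,d\xi\le C\|\psi\|_{H^1}^2\|V\|_{H^{-1}}^2\le C.$$
So $W=v^{1/2}$ satisfies $\|W\|_{L^4}\le C$.

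Write the convolution kernel of $P$ as $\psi\varphi$, with $\varphi$ an even Schwartz function. Then
$$|(PVf)(x)|\le v(x)\|\varphi(\cdot-x)f\|_{H^1},\qquad \int\|\varphi(\cdot-x)f\|_{H^1}^2dx\le C\|f\|_{H^1}^2.$$
Hence $Y=PV\Lambda$ satisfies $\|v^{-1}Y\|\le C$. Also $\|Y\|_{\mathfrak S_2}\le C$, by Lemma 5. For $B=W^{-1}Y$ we have $B^*B=Y^*(v^{-1}Y)$, and therefore $\|B\|_{\mathfrak S_4}\le C$.

Similarly, the self-adjoint operator $Z=PVP$ satisfies $\|v^{-1}Z\|\le C$. For compactly supported $f,g\in L^2$, apply the three lines theorem to
$$\zeta\mapsto\int (Zv^{-\zeta}f)\,v^{\zeta-1}\bar g\,dx,\qquad 0\le\operatorname{Re}\zeta\le1.$$
At $\zeta=\frac12$ this gives $Z=WAW$ with $\|A\|\le C$.

Carry out this construction for each $V_j$, and set $W_{n+1}=W_1$. On $L^2\oplus L^2$ define
$$\mathbf K_j=\begin{pmatrix}A_j&B_j\\B_j^*&\Lambda V_j\Lambda\end{pmatrix}\begin{pmatrix}W_jR_0W_{j+1}&0\\0&\Xi\end{pmatrix}.$$
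By (1.7) and the bounds above, every entry of $\mathbf K_j$ has $\mathfrak S_4$ norm at most $C$.

Cyclic permutation of bounded factors preserves nonzero eigenvalues and their algebraic multiplicities. By (2.4), the products $V_1R_0\cdots V_nR_0$ and $\mathbf K_1\cdots\mathbf K_n$ therefore have the same nonzero eigenvalues, for every $n\ge1$. For $n=1$, Weyl's inequality gives the first claim. For $n\ge4$, Lidskii's theorem and Hölder's inequality give the second. ∎

## 3. Frequency splitting

Let $\Sigma_n=\{\xi\in(\mathbb R^3)^n:\sum\xi_j=0\}$, with measure $d\xi=d\xi_1\cdots d\xi_{n-1}$. The points $a_j=\xi_1+\dots+\xi_j$ are the vertices of a closed polygon with sides $\xi_j$. Multiplying the Hilbert–Schmidt kernels in Fourier space gives the absolutely convergent formula
$$\mathcal T_n(V_1,\dots,V_n;k)=(2\pi)^{-3n/2}\int_{\Sigma_n}I_n(\xi;k)\prod_j\hat V_j(\xi_j)\,d\xi,\tag{3.1}$$
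where $I_n=\int\prod_j(|p-a_j|^2-k^2)^{-1}dp$.

Let $\mathbb U_n=\{u:u_j\ge0,\ \sum u_j=1\}$, with measure $du=du_1\cdots du_{n-1}$. Use Feynman's formula $\prod X_j^{-1}=(n-1)!\int_{\mathbb U_n}(\sum u_jX_j)^{-n}du$ and integrate in $p$. This yields
$$I_n(\xi;k)=\pi^{3/2}\Gamma(n-\tfrac32)\int_{\mathbb U_n}(F-k^2)^{3/2-n}du,\tag{3.2}$$
where
$$F=\sum u_j|a_j|^2-\Big|\sum u_ja_j\Big|^2=\min_{c\in\mathbb R^3}\sum u_j|a_j-c|^2.$$
The formula holds first for $k=i\tau$, and then for $\operatorname{Im}k>0$ by continuation, with principal powers.

Let $G_{n,T}\subset\Sigma_n$ be the set on which at most one $|\xi_j|$ exceeds $T/n$. Write
$$\mathcal T_n=\mathcal G_{n,T}+\mathcal B_{n,T},$$
where the two terms are the contributions to (3.1) of $G_{n,T}$ and of its complement.

**Proposition 7.** *For $n\ge2$ and $T>0$,*
$$[\mathcal T_n]_T\le C^n\varepsilon_T^n,\qquad[\mathcal B_{n,T}]_T\le C^n\varepsilon_T^{n-2}\sigma(T/n).\tag{3.3}$$
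*For $n\ge4$ these bounds hold pointwise for $k\in\Omega$, $|k|\ge T$. For almost every $t\in[T,2T]$ the boundary values exist, and*
$$\operatorname{Re}\mathcal T_n(t)=\operatorname{Re}\mathcal B_{n,T}(t),\qquad\operatorname{Re}\mathcal T_2(t)=\tfrac18\sigma(2t).\tag{3.4}$$

*Proof.* **The term $\mathcal G_{n,T}$.** For $\xi\in G_{n,T}$, delete the longest side of the polygon. What remains is a path of length less than $T$ through all the vertices. They therefore lie in a ball of radius $T/2$. Hence $|\xi_j|\le T$ for every $j$, and $0\le F\le T^2/4$.

We use Young's inequality in the form
$$\int_{\Sigma_n}\prod_j|f_j(\xi_j)|\,d\xi\le\|f_1\|_{L^2}\|f_2\|_{L^2}\prod_{j\ge3}\|f_j\|_{L^1},\tag{3.5}$$
together with
$$\int_{|\xi|\le2T}|\hat V|^2\le3T\varepsilon_T^2,\qquad\int_{|\xi|\le2T}|\hat V|\le CT^2\varepsilon_T.\tag{3.6}$$
By (3.2), they give $|\mathcal G_{n,T}(k)|\le C^n\varepsilon_T^n$ for $|k|\ge T$, with continuity up to the real axis. For real $t\ge T$, the number $F-t^2$ is negative and the exponent in (3.2) is a half-integer. Thus $I_n(\xi;t)$ is purely imaginary. It is also even in $\xi$, and $\hat V(-\xi)=\overline{\hat V(\xi)}$. So $\operatorname{Re}\mathcal G_{n,T}(t)=0$.

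**The case $n\ge4$.** Split $V=V^\flat+V^\sharp$, where $\hat V^\sharp=\mathbf 1_{|\xi|>T/n}\hat V$. Then $\mathcal B_{n,T}$ is a sum of fewer than $2^n$ traces whose entries are $V^\flat$ or $V^\sharp$. Each trace has at least two entries $V^\sharp$. Since $\varepsilon_T(V^\sharp)^2\le\sigma(T/n)$, Lemma 6 gives the pointwise bounds. Boundary values exist by Fatou's theorem.

**The case $n=2$.** For $r\ge0$ we have
$$|r^2-k^2|\ge\big|r^2-|k|^2\big|,\qquad\frac1T\int_T^{2T}\frac{dt}{|r^2-t^2|^{1/2}}\le\frac C{r+T}.\tag{3.7}$$
By (3.2),
$$I_2=\pi^2\int_0^1\big(|\xi_1|^2u(1-u)-k^2\big)^{-1/2}du.$$
Hence $[I_2]_T\le C/(|\xi_1|+T)$, which gives (3.3). For almost every $t$, (3.7) also supplies an integrable majorant that allows us to let $\theta\downarrow0$ under all the integrals. Finally, $\operatorname{Re}I_2(\xi;t)=\pi^3|\xi_1|^{-1}\mathbf 1_{|\xi_1|>2t}$. This gives the second identity in (3.4).

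**The case $n=3$.** For almost every $\xi$, the triangle $a_1a_2a_3$ is nondegenerate and has no right angle. Let $A$ be its area and $\rho$ its circumradius, and put the origin at the circumcentre. With $y=\sum u_ja_j$ we have $F=\rho^2-|y|^2$, so
$$I_3=\frac{\pi^2}{4A}\int_{\text{triangle}}(\rho^2-|y|^2-k^2)^{-3/2}dy.$$
The triangle is a signed sum of three isosceles triangles with apex at the origin. Integrate radially in each of them. With $r(y)=(\rho^2-|y|^2)^{1/2}$ and polar angle $\vartheta$, we get
$$I_3=\frac{\pi^2}{4A}\sum_{\text{sides}}\pm\int_{\text{side}}\Big[(r(y)^2-k^2)^{-1/2}-(\rho^2-k^2)^{-1/2}\Big]d\vartheta.$$
On a side of length $2b$ at distance $h$ from the origin,
$$\int\frac{d\vartheta}{r(y)}=\int_{-b}^b\frac{h\,dx}{(h^2+x^2)\sqrt{b^2-x^2}}=\frac\pi\rho,\qquad\int\frac{d\vartheta}\rho\le\frac\pi\rho.$$
Since $4A\rho=|\xi_1||\xi_2||\xi_3|$, inequality (3.7) gives
$$[I_3]_T\le\frac C{|\xi_1||\xi_2||\xi_3|}.$$

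Outside $G_{3,T}$ we may assume, by symmetry, that $|\xi_1|\le|\xi_2|\le|\xi_3|$. Then $|\xi_2|>T/3$ and $|\xi_3|\le2|\xi_2|$. Let $M=2^jT/3$ with $j\ge0$. By (3.5) and Cauchy–Schwarz, the region $M<|\xi_2|\le2M$ contributes to $[\mathcal B_{3,T}]_T$ at most
$$\frac C{M^2}\int_{|\xi|\le2M}\frac{|\hat V|}{|\xi|}\int_{M<|\xi|\le4M}|\hat V|^2\le\frac{C\varepsilon_T}M\int_{M<|\xi|\le4M}|\hat V|^2.$$
Summing over $M$ gives $[\mathcal B_{3,T}]_T\le C\varepsilon_T\sigma(T/3)$. Since $\sigma(T/3)\le4\varepsilon_T^2$, the bound for $\mathcal T_3$ follows. Boundary values exist by dominated convergence, as for $n=2$. ∎

Since $\varepsilon_T\to0$ as $T\to\infty$, Lemma 6 and (2.2) give
$$L(k)=\sum_{n\ge2}\frac{(-1)^{n+1}}n\mathcal T_n(k)\tag{3.8}$$
for all sufficiently large $k\in\Omega$. The convergence is uniform there.

## 4. Boundary values and low energies

Let $\gamma_r$ be the arc $re^{i\theta}$, $0<\theta<\pi/2$, oriented counterclockwise.

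**Lemma 8.**

*(a) We have $L^*\in L^1_{\rm loc}(0,\infty)$, and $L(t)$ exists for almost every $t>0$.*

*(b) We have $[L]_T=o(T^{-2})$ as $T\downarrow0$. Under (1.4), $L^*\in L^1(0,1)$.*

*(c) As $T\downarrow0$, $\displaystyle\int_T^{2T}\Big(\int_{\gamma_r}L\,dk\Big)\frac{dr}r\to0$.*

*Proof.* Suppose that $f$ is analytic in $\Omega\cap\{T/2<|k|<4T\}$ and that $|\operatorname{Im}f|\le a$ there. Then $f$ has boundary values almost everywhere on $[T,2T]$, and
$$[f-f(Te^{i\pi/4})]_T+|f(2Te^{i\pi/4})-f(Te^{i\pi/4})|\le Ca.\tag{4.1}$$
To prove this, scale to $T=1$ and map the region conformally onto the disc, sending $e^{i\pi/4}$ to $0$. By Parseval's identity, the transplanted function minus its value at $0$ has Hardy $H^2$ norm at most $Ca$. The map extends conformally across the segments $[1,2]$ and $[i,2i]$. Fatou's theorem and the nontangential maximal theorem now give the assertion.

Write $L=-\frac12\mathcal T_2+\frac13\mathcal T_3+L_4$. For nonreal $\mu$,
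$$\big|\operatorname{Im}\big(\operatorname{Log}(1+\mu)-\mu+\mu^2/2-\mu^3/3\big)\big|\le C|\mu|^4.$$
So (2.2) and Lemma 6 give $|\operatorname{Im}L_4(k)|\le C\varepsilon_{|k|}^4$. Part (a) follows from (4.1) and Proposition 7.

Iterating (4.1), and using (3.3) for $n=2,3$, we obtain for dyadic $T\le1$
$$[L]_T\le C_V+C\sum_{T\le M\le1}\varepsilon_M^4,$$
where $M$ is dyadic. By dominated convergence, $M\varepsilon_M^2\to0$ as $M\downarrow0$. This gives $[L]_T=o(T^{-2})$. Moreover,
$$\sum_{T\le1}T[L]_T\le C_V+C\Big(\sum_{M\le1}M^{1/2}\varepsilon_M^2\Big)^2\le C_V+C\Big(\int|\hat V|^2\min(|\xi|^{-1/2},|\xi|^{-1})\,d\xi\Big)^2.$$
This proves (b).

For (c), formula (2.2), Weyl's inequality and Lemma 5 give
$$|\operatorname{Im}L(re^{i\theta})|\le C\sum|\mu_j|^2\le C\varepsilon_r^2/\theta.$$
The interior gradient estimate for harmonic functions then gives $|L'(re^{i\theta})|\le C\varepsilon_r^2/(r\sin^22\theta)$. Integrate first along the ray $\theta=\pi/4$ and then along $\gamma_r$. For $r\le1$ we get
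$$|L(re^{i\theta})|\le C_V+C\int_r^1\varepsilon_u^2\frac{du}u+\frac{C\varepsilon_r^2}{\sin2\theta}\le\frac{o(1)}{r\sin2\theta}\qquad(r\downarrow0),$$
uniformly in $\theta$.

The expression in (c) equals $i\int_0^{\pi/2}\Phi(\theta)\,d\theta$, where $\Phi(\theta)=\int_{Te^{i\theta}}^{2Te^{i\theta}}L\,dk$. The last bound gives $\Phi(\pi/4)=o(1)$ and $|\Phi'(\theta)|\le o(1)/\sin2\theta$. Hence $|\Phi(\theta)|\le o(1)(1+|\log\sin2\theta|)$, and (c) follows. ∎

## 5. Proof of Theorem 2

Put $e(t)=\log|D(t)|+\sigma(2t)/16$. By (3.8) and Proposition 7, for all large $T$,
$$\frac1T\int_T^{2T}|e(t)|\,dt\le\sum_{n\ge3}C^n\varepsilon_T^{n-2}\sigma(T/n).\tag{5.1}$$
Let $\Theta(R)=\int_1^Rt^{2s}\sigma(2t)\,dt$. This is finite for every $R$. Since $2s+1>0$, Fubini's theorem shows that $\Theta(\infty)<\infty$ exactly when $V\in H^s$.

Fix a large $T_0\ge1$. Multiply (5.1) by $T^{2s}$ and integrate over $[T_0,R]$. The left side becomes at least $c_s\int_{2T_0}^Rt^{2s}|e(t)|\,dt$, with $c_s>0$. On the right, the bound $\sigma(1/n)\le(n+1)\varepsilon_1^2$ gives
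$$\int_{T_0}^RT^{2s}\sigma(T/n)\,dT\le(2n)^{2s+1}\Big(\Theta(R)+\frac{(n+1)\varepsilon_1^2}{2s+1}\Big).$$
For $T_0$ large, summation over $n$ therefore yields
$$\int_1^Rt^{2s}|e(t)|\,dt\le C_s\varepsilon_{T_0}\Theta(R)+C_{V,s,T_0}.$$
Here Lemma 8(a) was used on $[1,2T_0]$.

If $V\in H^s$, the right side is bounded in $R$, which proves the first assertion. Otherwise $\Theta(R)\to\infty$. Since $\varepsilon_{T_0}$ can be made arbitrarily small, the left side is then $o(\Theta(R))$. This proves the second assertion. ∎

## 6. Proof of Theorem 3

Constants may now depend on $V$, $m$ and $n$. We assume $V\ne0$, so that $\omega_m(T)\ge cT^{-2m-3}$ for $T\ge1$.

**The coefficients.** On $\Sigma_n$ put $X=1+\max_j|\xi_j|$. Then $F\le CX^2$. If $\max|\xi_j|>M$, at least two of the $|\xi_j|$ exceed $M/n$. So (3.5) and (3.6) give
$$\int_{M<\max|\xi_j|\le2M}\prod_j|\hat V(\xi_j)|\,d\xi\le CM^{2n-3}\varepsilon_M^{n-2}\sigma(M/n).\tag{6.1}$$
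For $V\in H^l$ define
$$\alpha_l=\pi^{3/2}\Gamma(l+\tfrac12)\sum_{n=2}^{l+2}\frac{(2\pi)^{-3n/2}}{n\,(l+2-n)!}\int_{\Sigma_n}\int_{\mathbb U_n}F^{l+2-n}\prod_j\hat V(\xi_j)\,du\,d\xi.\tag{6.2}$$
The integrals converge absolutely by (6.1), because the sum of $M^{2l+1}\sigma(M/n)$ over dyadic $M\ge1$ is finite. They are real because $F$ is even in $\xi$. For $l=0,1$ they give the values in the introduction.

**The remainders.** Expand (3.2) in powers of $F/k^2$ and keep the terms through order $k^{-2m-1}$:
$$I_n^0=\pi^{3/2}\sum_{l=n-2}^m\frac{(-1)^{l-n}\Gamma(l+\frac12)}{(l+2-n)!}(-ik)^{-2l-1}\int_{\mathbb U_n}F^{l+2-n}du.$$
The sum is empty for $n>m+2$. Put
$$\mathcal R_n=\mathcal T_n-(2\pi)^{-3n/2}\int_{\Sigma_n}I_n^0\prod_j\hat V(\xi_j)\,d\xi.$$
By (3.8) and (6.2), $E_m=\sum_{n\ge2}(-1)^{n+1}\mathcal R_n/n$ for large $k\in\Omega$. Since $\varepsilon_T\le T^{-1/2}\|V\|_{L^2}$, Lemma 6 shows that the terms with $n\ge4m+6$ sum to $O(|k|^{-2m-3})$. Only finitely many $n$ remain.

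For $T\ge1$ and $T\le|k|\le2T$ we claim that
$$|\mathbf 1_{G_{n,T}}I_n-I_n^0|\le CX^{3-2n}\eta(X/T).\tag{6.3}$$
On $G_{n,T}$ we have $F\le T^2/4$ and $X\le2T$. Taylor's formula bounds the left side by
$$CT^{3-2n}(X/T)^{2\max(m+3-n,\,0)}\le CX^{3-2n}(X/T)^{2m+3}.$$
Outside $G_{n,T}$ we have $X>T/n$. Each term of $I_n^0$ is then at most
$$CX^{3-2n}(X/T)^{2l+1}\le CX^{3-2n}(X/T)^{2m+1}.$$
This proves (6.3).

Fix a dyadic $M_0\ge1$ and integrate (6.3) against $\prod|\hat V(\xi_j)|$. The region $\max|\xi_j|\le M_0$ contributes at most $C_{M_0}T^{-2m-3}$. By (6.1), the rest contributes at most
$$C\varepsilon_{M_0}^{n-2}\sum_{M\ \rm dyadic}\eta(M/T)\,\sigma(M/n)\le C\varepsilon_{M_0}^{n-2}\omega_m(T).$$
The last step uses $\sum_{M<n|\xi|}\eta(M/T)\le C\eta(|\xi|/T)$.

The remaining part of $\mathcal R_n$ is $\mathcal B_{n,T}$. It is controlled by (3.3) and the inequality $\sigma(T/n)\le C\omega_m(T)$. Thus, for $T\ge M_0$,
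$$[\mathcal R_n]_T\le C\varepsilon_{M_0}^{n-2}\omega_m(T)+C_{M_0}T^{-2m-3},\tag{6.4}$$
with $C$ independent of $M_0$. This proves the upper bound in (1.5). The middle inequality follows from continuity up to the imaginary axis.

**The lower bound.** By (2.1) and the Taylor formula for $\arctan$,
$$|\mathcal R_2(i\tau)|=\frac1{4\pi}\int\frac{|\hat V|^2}{|\xi|}\int_0^{|\xi|/(2\tau)}\frac{x^{2m+2}}{1+x^2}\,dx\,d\xi\ge c\,\omega_m(T)$$
for $T\le\tau\le2T$. Choose $M_0$ so large that the multiples of $\omega_m(T)$ in (6.4) for $n\ge3$ can be absorbed. This gives the lower bound in (1.5).

**The uniform bound.** Let $V\in L^1\cap H^m$. Then $V$ is in the Rollnik class and $\sigma(0)<\infty$. Write $k=Te^{i\theta}$, with $T$ large. All the upper estimates above are pointwise, except those for $\mathcal B_{2,T}$ and $\mathcal B_{3,T}$. For these two terms, the splitting $V=V^\flat+V^\sharp$ and Lemma 5 give
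$$|\mathcal B_{2,T}(k)|+|\mathcal B_{3,T}(k)|\le C\log^3(4/\theta)\,\sigma(T/3).$$
This proves the claim for $\theta_0\le\theta\le\pi/2$, where $\theta_0=T^{-2m-4}$. In particular, $L(Te^{i\theta_0})\to0$.

The kernel $e^{ik|x-y|}/(4\pi|x-y|)$ of $R_0$ shows that $Q(k)$ is uniformly bounded in $\mathfrak S_2$, and that
$$\|Q(k)-Q(k')\|_{\mathfrak S_2}\le\frac{\|V\|_{L^1}}{4\pi}|k-k'|.$$
Hence $D$ is Lipschitz on the closed upper half-plane. So $E_m$ varies by $O(T^{-2m-3})$ on the arc $0\le\theta\le\theta_0$. The second quadrant follows by symmetry. ∎

## 7. Proof of Theorem 1

The divergence assertion in (a) is part of Theorem 2. Now let $V\in H^m$.

Call $r$ *admissible* if $L^*(r)<\infty$. Put $f(k)=k^qE_m(k)$, where $q=2m$ or $q=2m+1$, and let $\mathcal A(r)=\int_{\gamma_r}f\,dk$. Apply Cauchy's theorem in slightly narrower sectors and pass to the limit using Lemma 8(a). For admissible $r<R$ this gives
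$$\int_r^Rf(t)\,dt-i\int_r^Rf(i\tau)\,d\tau=\mathcal A(r)-\mathcal A(R).\tag{7.1}$$
The function $E_m-L$ is purely imaginary on the real axis and real on the imaginary axis. Also $\int_0^\infty\tau^qN(\tau)\,d\tau=\beta_q/2$.

To estimate the arcs we use the following observation: for any $g$, the interval $[T,2T]$ contains a radius $r$ with $g^*(r)\le[g]_T$. The assertions about absolute convergence at $0$ follow directly from Lemma 8(b).

**Part (a).** Let $q=2m$. By dominated convergence,
$$T^{2m+1}\omega_m(T)=\int|\xi|^{2m}|\hat V|^2\min(1,|\xi|^2/T^2)\,d\xi\to0.$$
By (1.5), $\mathcal A(R)\to0$ along a sequence $R\to\infty$. Theorem 2 gives absolute convergence of (1.1) at infinity. Taking real parts in (7.1) and using (2.3), we obtain
$$\int_r^\infty t^{2m}\log|D(t)|\,dt=(-1)^m\pi\int_r^\infty\tau^{2m}N(\tau)\,d\tau+\operatorname{Re}\mathcal A(r).$$
As $r\downarrow0$,
$$\mathcal A(r)=-\frac\pi2\alpha_m+\int_{\gamma_r}k^{2m}L\,dk+o(1).$$
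If $m\ge1$, or if (1.4) holds, the last integral tends to $0$ along a sequence $r\downarrow0$, by Lemma 8(b). In the remaining case its logarithmic mean over $[T,2T]$ tends to $0$, by Lemma 8(c). This proves (1.1).

**Part (b), sufficiency.** Let $q=2m+1$. The integrand of (1.2) is $\operatorname{Im}f(t)$. By Lemma 8(b), $T[f]_T\to0$ as $T\downarrow0$. So $\int_T^{2T}|f(t)|\,dt\to0$, and we can choose $r\in[T,2T]$ with $\mathcal A(r)\to0$. Take imaginary parts in (7.1). We find that the improper integral at $0$ exists, and that for all large admissible $R$,
$$\int_0^R\operatorname{Im}f(t)\,dt-(-1)^m\frac\pi2\beta_{2m+1}=-\operatorname{Im}\mathcal A(R).\tag{7.2}$$
Next,
$$T^{2m+2}\omega_m(T)=\int|\xi|^{2m+1}|\hat V|^2\min\Big(\frac{|\xi|}T,\frac T{|\xi|}\Big)d\xi.\tag{7.3}$$
Splitting into dyadic shells shows that (7.3) tends to $0$ if and only if (1.3) holds. It is summable over dyadic $T\ge1$ if $V\in H^{m+1/2}$.

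Assume (1.3). Then (1.5) gives $T[f]_T\to0$ as $T\to\infty$. Again $\int_T^{2T}|f(t)|\,dt\to0$, and $\mathcal A(R)\to0$ for suitable $R\in[T,2T]$. So (7.2) gives (1.2). If $V\in H^{m+1/2}$, then $T[f]_T$ is dyadically summable, and the integral converges absolutely at infinity.

**Part (b), necessity.** Assume (1.2), and fix a large admissible $R$. By (7.2),
$$\int_R^\infty\operatorname{Im}f(t)\,dt=\operatorname{Im}\mathcal A(R).\tag{7.4}$$
The function $f$ is analytic for $|k|\ge R$, $\operatorname{Im}k>0$, and satisfies $f(-\bar k)=-\overline{f(k)}$. For $\tau>R$, apply the residue theorem to $f(k)\tau^2/(k^2+\tau^2)$ in this region. The outer arcs vanish along a sequence of radii, since $[f]_T\le CT^{2m+1}\omega_m(T)\to0$. We get
$$\frac{\pi\tau f(i\tau)}{2i}=\int_R^\infty\operatorname{Im}f(t)\frac{\tau^2}{t^2+\tau^2}\,dt-\operatorname{Im}\int_{\gamma_R}f(k)\frac{\tau^2}{k^2+\tau^2}\,dk.$$
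The weight $\tau^2/(t^2+\tau^2)$ decreases in $t$ and tends to $1$ as $\tau\to\infty$. By Abel summation and (7.4), the right side tends to $0$. Thus $\tau^{2m+2}E_m(i\tau)\to0$. The lower bound in (1.5) now shows that (7.3) tends to $0$. This is (1.3). ∎

## 8. Proof of Theorem 4

Since $D$ is continuous and $D(0)\ne0$, there are finitely many $\kappa_j$, and $L$ extends continuously to $0$. Put
$$Q_0=Q(0),\qquad Y=Q_0(1+Q_0)^{-1},\qquad\delta(k)=Q(k)-Q_0.$$
Write $\ell=|x-y|$ and $g(x,y)=V^{1/2}(x)Y(x,y)|V(y)|^{1/2}$. The function $g$ is real. Taylor's formula for $\log\det_2$ gives, near $k=0$,
$$L(k)-L(0)=-\iint g(x,y)\frac{e^{ik\ell}-1}{4\pi\ell}\,dx\,dy+O\big(\|\delta(k)\|_{\mathfrak S_2}^2\big),\tag{8.1}$$
where the double integral is $\operatorname{Tr}(Y\delta(k))$.

We claim that $g\in L^1(\mathbb R^6)$. Let $w=|V|^{1/2}H_0^{-1}|V|$, where $H_0^{-1}|V|$ is the Newton potential of $|V|$. The operator $|V|^{1/2}H_0^{-1/2}$ is bounded by the Rollnik condition. The function $H_0^{-1/2}|V|$ lies in $L^2$ by the second integral hypothesis. So $w\in L^2$. The identity $Y=Q_0-Q_0^2+Q_0YQ_0$ then gives
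$$\iint|g|\le\iint\frac{|V(x)V(y)|}{4\pi\ell}+\big(1+\|Y\|_{\mathfrak S_2}\big)\|w\|_{L^2}^2<\infty.$$

Next,
$$\|\delta(k)\|_{\mathfrak S_2}^2=\iint|V(x)V(y)|\frac{|e^{ik\ell}-1|^2}{16\pi^2\ell^2}\,dx\,dy.\tag{8.2}$$
Since $|e^{ik\ell}-1|^2\le2|k|\ell$, dominated convergence shows that (8.2) is $o(|k|)$. Hence
$$L(k)-L(0)=ibk+o(|k|),\qquad b=-\frac1{4\pi}\iint g=\phi'(+0).$$
Moreover, $\int_0^\infty(1-\cos t\ell)\,t^{-2}dt=\pi\ell/2$. With (8.1) and (8.2), this proves absolute convergence of (1.6) near $0$. Convergence elsewhere follows from Lemma 8(a) and from the fact that $[L]_T\to0$ as $T\to\infty$, by (3.3) and (3.8).

Identity (7.1) also holds for $f=(L-L(0))/k^2$. Here $\mathcal A(r)\to-\pi b/2$ as $r\downarrow0$, and $\mathcal A(R)\to0$ along a sequence $R\to\infty$. By (2.3),
$$\operatorname{Re}[if(i\tau)]=\pi\tau^{-2}\big(N(0)-N(\tau)\big).$$
The integral of this function over $(0,\infty)$ is $\pi\sum\kappa_j^{-1}$. Taking real parts in (7.1) proves (1.6).

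Finally, let $V\ge0$ be in the Rollnik class, and suppose that the integral in (1.6) converges absolutely. Since $D$ is bounded and analytic, the Poisson inequality gives
$$\log\frac{D(i\tau)}{D(0)}\le\frac{2\tau}\pi\int_0^\infty\frac{\log|D(t)/D(0)|}{t^2+\tau^2}\,dt\le C\tau.$$
On the other hand, $0\le Q(i\tau)\le Q_0$, and the derivative of $\log(1+x)-x$ is $-x/(1+x)$. Comparing the ordered eigenvalues of the two operators gives
$$\log\frac{D(i\tau)}{D(0)}\ge\frac{\operatorname{Tr}Q_0^2-\operatorname{Tr}Q(i\tau)^2}{2(1+\|Q_0\|)}=c\iint V(x)V(y)\frac{1-e^{-2\tau\ell}}{\ell^2}\,dx\,dy,$$
with $c>0$. Divide by $\tau$ and let $\tau\downarrow0$. Fatou's lemma gives $\iint V(x)V(y)|x-y|^{-1}dx\,dy<\infty$. ∎

## References

[BR] S. M. Belov and A. V. Rybkin, *Higher order trace formulas of the Buslaev–Faddeev type for the half-line Schrödinger operator with long-range potentials*, mp_arc 03-4.

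[B] V. S. Buslaev, *Trace formulas for the Schrödinger operator in a three-dimensional space*, Dokl. Akad. Nauk SSSR 143 (1962), 1067–1070.

[FS] R. L. Frank and J. Sabin, *Restriction theorems for orthonormal functions, Strichartz inequalities, and uniform Sobolev estimates*, Amer. J. Math. 139 (2017), 1649–1691; arXiv:1404.2817.

[G] J. B. Garnett, *Bounded Analytic Functions*, Academic Press, 1981.

[IK] H. Isozaki and E. L. Korotyaev, *Trace formulas for Schrödinger operators – from the view point of complex analysis*, arXiv:1107.2687.

[KS] R. Killip and B. Simon, *Sum rules and spectral measures of Schrödinger operators with $L^2$ potentials*, Ann. of Math. 170 (2009), 739–782.

[KVZ] R. Killip, M. Vişan and X. Zhang, *Low regularity conservation laws for integrable PDE*, Geom. Funct. Anal. 28 (2018), 1062–1090.

[K] E. Korotyaev, *Trace formulas for Schrödinger operators with complex potentials*, arXiv:1712.09053.

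[LT] E. H. Lieb and W. Thirring, *Inequalities for the moments of the eigenvalues of the Schrödinger Hamiltonian and their relation to Sobolev inequalities*, in Studies in Mathematical Physics, Princeton University Press, 1976, 269–303.

[Si] B. Simon, *Trace Ideals and Their Applications*, 2nd ed., American Mathematical Society, 2005.

[Sm] H. F. Smith, *On the trace of the wave group and regularity of potentials*, arXiv:2104.00833.

[SZ] H. F. Smith and M. Zworski, *Heat traces and existence of scattering resonances for bounded potentials*, Ann. Inst. Fourier 66 (2016), 455–475.

[Y] D. R. Yafaev, *The Schrödinger operator: perturbation determinants, the spectral shift function, trace identities, and all that*, Funct. Anal. Appl. 41 (2007), 217–236.
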